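\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\e{\varepsilon}
\def\red{{\mathrm{red}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Hamiltonization of nonholonomic systems with a generic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a nonholonomic system with symmetry, subject to a $C^\infty$-generic invariant potential, is hamiltonian up to a time change near a stable equilibrium. The Poisson bracket is required to have constant rank, but its dependence on the momenta and on the potential is arbitrary, and so is that of the time change. For Chaplygin systems every bracket and every hamiltonian is allowed. We prove that a hamiltonization exists only if the system has a full set of horizontal gauge momenta and a gauge transformation makes the reduced bracket conformally Poisson. This is decided by explicit tensor identities that do not involve the potential. The proof rests on a $C^\infty$ closing lemma near the equilibrium and on the rigidity of Floquet multipliers under changes of the potential.
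\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system are generated by a bracket that fails the Jacobi identity. The {\it hamiltonization} problem asks when, after reduction by symmetries and a change of time, they are generated by a true Poisson bracket. Two general methods are available: Chaplygin's reducing multiplier \cite{Chap,DGJ,FMB,GNMar}, and gauge transformations that turn horizontal gauge momenta into Casimirs \cite{BGN,BY,GNMon}. In particular, Balseiro and Yapu \cite{BY} showed that the dimension assumption and a full set of invariant horizontal gauge momenta give a regular twisted Poisson bracket on the reduced space.

Both methods look for a bracket of a prescribed form, so their failure does not show that a system is non-hamiltonian. Indeed, Poisson brackets can also be built from periodic flows \cite{FGS05} or from symmetry fields \cite{BiBM}, and for systems without potential one may change the metric \cite{BelM}. Bolsinov, Borisov and Mamaev \cite{BBM} posed the problem without an ansatz and studied dynamical obstructions near invariant manifolds. The goal of this paper is to close the gap between the constructions and the obstructions: for a generic potential, when the two classical methods fail together, there is no regular Poisson bracket at all.

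\medskip
\noindent{\bf Nonholonomic systems and hamiltonization.}
Let $\kappa$ be a kinetic energy metric and $D$ a constraint distribution on a manifold $Q$. Let $G$ be a Lie group, possibly trivial, that acts freely and properly and preserves both, and let $V$ be the distribution tangent to its orbits. We assume that $D\cap V$ has constant rank and set
$$
N=Q/G,\qquad l=\operatorname{rank}(D\cap V),\qquad n=\operatorname{rank}D-l\geq1,\qquad k=\dim N-n .
$$
The dimension assumption $TQ=D+V$ means that $k=0$; we do not impose it. Chaplygin systems are those with $k=l=0$. Each potential $U\in C^\infty(N)$ defines a reduced vector field $X_U$, with energy $H_U$, on a space of dimension $2n+k+l$. A nondegenerate local minimum of $U$ gives a stable equilibrium, and we ask whether, in some neighbourhood of it,
\begin{equation}\label{E:ham}
X_U=f\,\{\cdot,F\}
\end{equation}
for a function $F$, a function $f>0$ and a Poisson bracket of constant rank $2n$. This is the rank of the brackets in \cite{BY}, and it is the only possible constant rank when $F=H_U$. The rank condition is automatic for Chaplygin systems. When $F=H_U$ it is also automatic in other classical cases, such as a body rolling on a plane or a ball rolling on a surface (Proposition~\ref{P:rank}).

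\medskip
\noindent{\bf Main result.}
Theorem~\ref{T:main} states that, for $U$ in a residual subset of $C^\infty(N)$, the following holds near each local minimum.
\begin{itemize}
\item There are $k+l$ smooth first integrals, independent at the equilibrium, if and only if $D+V$ is integrable and there are $l$ independent invariant horizontal gauge momenta.
\item A representation \eqref{E:ham} exists if and only if, in addition, a gauge transformation by a 2-form linear in the momenta makes the reduced bracket Poisson up to a factor depending only on the position. This is expressed by the tensor identities \eqref{E:C3}.
\end{itemize}
The data $(Q,\kappa,D,G)$ are fixed and arbitrary; only the potential is generic. Thus, for completely nonholonomic constraints, the hypotheses of \cite{BY} are locally necessary for hamiltonization, and the second statement says when the twisted bracket obtained there can be replaced by a Poisson one. For analytic systems with simply connected $N$ we get an alternative: either one bracket hamiltonizes the system globally for all potentials, or a generic potential admits no hamiltonization near any minimum (Corollary~\ref{C:analytic}). Genericity cannot be dropped (Section~\ref{S:exceptional}).

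The sufficiency of our conditions is essentially known \cite{BY,DGJ,GNMar,GNMon}; what is new is their necessity. For conserved quantities, the closest earlier converse is that of Fass\`o, Giacobbe and Sansonetto \cite{FGS12}. It concerns functions that are linear in the momenta and conserved for all invariant potentials at once. Our integrals are arbitrary smooth functions attached to a single potential.

The idea of combining a category argument with periodic orbits near an elliptic equilibrium goes back to Siegel \cite{Siegel}. Perturbing a linearized return map through the Hessian of the potential is familiar from the theory of Ma\~n\'e generic hamiltonians \cite{AB,RR}. In our situation there is no variational principle to produce periodic orbits. Moreover, orbits that are symmetric under time reversal give no obstruction in a Chaplygin system, because their multipliers always come in reciprocal pairs. We therefore create non-symmetric orbits by $C^\infty$-small changes of the potential, and then recover the tensor identities from the symmetry of their spectra.

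\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{S:setting} describes the reduced equations and the notion of hamiltonization. Section~\ref{S:main} states the main theorem and proves it in two steps (Propositions~\ref{P:step1} and~\ref{P:step2}). Section~\ref{S:examples} contains examples.

\section{The geometric setting}\label{S:setting}

\subsection{Symmetries and the reduced equations}

The Legendre transform identifies the reduced phase space with the vector bundle $E=D/G$ over $N$. The nonholonomic bracket induces on $E$ an almost Poisson bracket $\{\cdot,\cdot\}_\red$, linear on the fibres, such that $X_U=\{\cdot,H_U\}_\red$ for every $U$; see \cite{GNMar}.

Let $S=D\cap V$, and let $\Delta\subset TN$ be the projection of $D$, which has rank $n$. The orthogonal complement of $S$ in $D$ projects isomorphically onto $\Delta$ and gives it a metric $g$. We write a point of $E$ as $(x,v,s)$, where $v\in\Delta_x$ is the projected velocity and $s$ is the momentum restricted to $S$. A frame of $S$ made of $G$-invariant vector fields gives components $s_1,\dots,s_l$. The energy is $H_U=\frac12|v|^2+\frac12|s|_x^2+U(x)$. In local frames the Lagrange--d'Alembert equations have the form (cf.\ \cite{BKMM})
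\begin{equation}\label{E:red}
\dot x=v,\qquad \dot v=\mathfrak q(v,s)-\grad U,\qquad \dot s=\fa(v,v)+\fb(v)s+\fc(s,s).
\end{equation}
Here $\grad U\in\Delta$ is the $g$-dual of $dU|_\Delta$, the term $\mathfrak q$ is homogeneous quadratic in $(v,s)$, and $\mathfrak q,\fa,\fb,\fc$ depend on $x$ but not on $U$.

The symmetric terms $\fa$ and $\fc$ are tensors. The equation $\dot s=\fb(v)s$ is the parallel transport of a linear connection along $\Delta$, which we call the {\it momentum connection} (cf.\ \cite{BS}). Conservation of energy shows that $\fc(s,s)$ is orthogonal to $s$, so $\fc=0$ when $l\le1$. The equations are reversible under $(x,v,s)\mapsto(x,-v,-s)$.

\subsection{Hamiltonization at an equilibrium}

Let $x_0$ be a nondegenerate local minimum of $U$, and let $o=(x_0,0,0)$. We use {\it adapted coordinates} $x=(q,w)\in\R^n\times\R^k$ centred at $x_0$, in which
\begin{itemize}
\item $\Delta$ is given by $\dot w=a(x)\dot q$ with $a(0)=0$, and $g(x_0)$ is the identity;
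\item the quadratic part of $U$ is $\frac12\sum\omega_j^2q_j^2$, with $\omega_j>0$, plus a form in $w$.
\end{itemize}
If $\Delta$ is integrable we take $a\equiv0$. We identify $v$ with $\dot q$. The linearization $L$ of $X_U$ at $o$ is
\begin{equation}\label{E:lin}
\dot q=v,\qquad \dot v_j=-\omega_j^2q_j,\qquad \dot w=0,\qquad\dot s=0 .
\end{equation}
Its image is spanned by the $q$- and $v$-directions and depends only on $x_0$. The differential at $o$ of a first integral annihilates $\im L$, so at most $k+l$ such differentials are independent.

\begin{definition}
We say that $X_U$ has a {\it full set of conserved quantities at $o$} if it has $k+l$ smooth first integrals near $o$ whose differentials at $o$ are independent. We say that $X_U$ is {\it hamiltonizable at $o$} if \eqref{E:ham} holds near $o$ for smooth functions $F$ and $f>0$ and a smooth Poisson bracket of constant rank $2n$.
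\end{definition}

The second property implies the first, as one sees by taking local Casimirs.

\begin{proposition}\label{P:rank}
Suppose that \eqref{E:ham} holds near $o$ for some Poisson bracket. The bracket has constant rank $2n$ near $o$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $k=l=0$;
\item[$(ii)$] $F=H_U$ and the bracket has constant rank;
\item[$(iii)$] $F=H_U$, $k+l\le2$ and $\fc=0$ near $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be the bivector. In all cases $dF(o)=0$; in case $(i)$ this is because $F$ is a first integral and $L$ is invertible. Hence $L$ is a nonzero multiple of $\pi^\sharp(o)\circ\operatorname{Hess}F(o)$, which proves $(i)$. If $F=H_U$, the Hessian is invertible, so $\im\pi^\sharp(o)=\im L$. This proves $(ii)$, and also $(iii)$ when $k+l\le1$.

If $k+l=2$, the splitting theorem \cite{Wein} gives coordinates $(y,z_1,z_2)$ in which $\pi$ is the sum of the canonical bivector in $y\in\R^{2n}$ and $m(z)\,\partial_{z_1}\wedge\partial_{z_2}$. Since $\fc=0$, solving $\mathfrak q(0,s)=\grad U$ for $q$ gives a surface of equilibria through $o$. It is tangent to $\ker L$, so $z_1,z_2$ are coordinates on it. At its points other than $o$ we have $dH_U\ne0$ and $\pi^\sharp(dH_U)=0$. Hence $m\equiv0$.
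\end{proof}

\section{Gauge transformations and generic potentials}\label{S:main}

\subsection{Horizontal gauge momenta and conformal factors}

Consider the following conditions on an open subset of $N$.
\begin{enumerate}
\item[(C1)] $\Delta$ is integrable; equivalently, $D+V$ is integrable.
\item[(C2)] Near each point there is an invariant frame of $S$ for which $s_1,\dots,s_l$ are first integrals.
\end{enumerate}
The functions $s_i$ in (C2) are $G$-invariant horizontal gauge momenta. Given (C1), condition (C2) says that $\fa=0$, $\fc=0$ and the momentum connection is flat on the leaves of $\Delta$.

Assume (C1) and (C2), and restrict \eqref{E:red} to a leaf of $\Delta$ and a level $s=\mu$. Let $\nabla$ be the Levi-Civita connection of $g$ on the leaf. Separating the identity $X_U(H_U)=0$ by degree in $\mu$, we obtain
\begin{equation}\label{E:leaf}
\nabla_tv=T(v,v)+({\bf i}_v\Omega_\mu)^\sharp-\grad U_\mu,\qquad U_\mu=U+\tfrac12|\mu|^2_x .
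\end{equation}
Here $\Omega_\mu=\sum\mu_i\Omega^i$ is a 2-form on the leaf, and $T$ is a symmetric tensor with $\langle T(v,v),v\rangle=0$. Polarization gives
\begin{equation}\label{E:polar}
2\langle T(u,y),y\rangle=-\langle T(y,y),u\rangle .
\end{equation}
For $\mu=0$, equation \eqref{E:leaf} requires only (C1) and $\fa=0$.

Define a 1-form $\theta$ on the leaves by $(n-1)\theta^\sharp=\sum_jT(e_j,e_j)$, where $\{e_j\}$ is orthonormal; set $\theta=0$ if $n=1$. Our third condition is:
\begin{enumerate}
\item[(C3)] On the leaves of $\Delta$,
\begin{equation}\label{E:C3}
T(v,v)=|v|^2\theta^\sharp-\theta(v)v,\qquad d\theta=0,\qquad d\Omega^i+\theta\wedge\Omega^i=0\quad(i=1,\dots,l).
\end{equation}
\end{enumerate}
For $n=1$ it always holds, and for $n=2$ it reduces to $d\theta=0$.

\begin{proposition}\label{P:suff}
If {\rm(C1)--(C3)} hold near $x_0$, then over a neighbourhood of $x_0$ there are a function $\varphi$ of $x$ and a Poisson bracket of constant rank $2n$ such that $X_U=e^\varphi\{\cdot,H_U\}$ for every $U$. Moreover, $e^\varphi\{\cdot,\cdot\}$ is the reduced bracket $\{\cdot,\cdot\}^B_\red$ of a dynamical gauge transformation by an invariant 2-form $B$ linear in the momenta.
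\end{proposition}

\begin{proof}
Choose $\varphi$ with $\theta=d\varphi$ on the leaves. The Levi-Civita connection of $\tilde g=e^{2\varphi}g$ satisfies $\tilde\nabla_tv=\nabla_tv+2\theta(v)v-|v|^2\theta^\sharp$. In the time $d\tilde t=e^\varphi dt$, with $\tilde v=e^{-\varphi}v$, equation \eqref{E:leaf} becomes
\begin{equation}\label{E:tilde}
\tilde g(\tilde\nabla_{\tilde t}\tilde v,\cdot)={\bf i}_{\tilde v}(e^\varphi\Omega_\mu)-dU_\mu .
\end{equation}
So far we have used only the first two identities in \eqref{E:C3}. The third says that $e^\varphi\Omega_\mu$ is closed, so \eqref{E:tilde} is a magnetic hamiltonian system. With $p=\tilde g(\tilde v,\cdot)$, its bracket is $\{q_i,q_j\}=0$, $\{q_i,p_j\}=\delta_{ij}$, $\{p_i,p_j\}=e^\varphi\Omega_s(\partial_j,\partial_i)$, and $w,s$ are Casimirs.

The brackets $e^\varphi\{\cdot,\cdot\}$ and $\{\cdot,\cdot\}_\red$ are linear on the fibres and generate $X_U$ for every $U$. Their difference therefore annihilates all functions of $x$. On the linear functions defined by sections $\xi,\eta$ of $E$, its value at $e\in E$ is then a tensor $\Lambda(\xi,\eta,e)$. The difference also annihilates $H_0$, so $\Lambda(\xi,e,e)=0$, and $\Lambda$ is an invariant 3-form on $D$. The gauge transformation by $B=\pm{\bf i}_{X_{\rm nh}}\Lambda$, where $X_{\rm nh}$ is the unreduced vector field, adds exactly this term to the bracket \cite{GNMon}.
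\end{proof}

\subsection{The main theorem}

We give $C^\infty(N)$ the topology of uniform convergence of all derivatives on compact sets.

\begin{theorem}\label{T:main}
For every $(Q,\kappa,D,G)$ as above there is a residual set $\mathcal R\subset C^\infty(N)$ of Morse functions such that, for each $U\in\mathcal R$ and each local minimum $x_0$ of $U$:
\begin{enumerate}
\item[$(a)$] $X_U$ has a full set of conserved quantities at $o=(x_0,0,0)$ if and only if {\rm(C1)} and {\rm(C2)} hold near $x_0$.
\item[$(b)$] $X_U$ is hamiltonizable at $o$ if and only if {\rm(C1)--(C3)} hold near $x_0$. In that case a gauge transformation and a conformal factor hamiltonize the system over a neighbourhood of $x_0$ for all potentials, as in Proposition~\ref{P:suff}.
\end{enumerate}
\end{theorem}

The proof of necessity goes as follows. A category argument reduces it to an open set of potentials for which the conserved quantities, or the hamiltonizations, exist on a fixed domain with uniform bounds. Inside this open set we construct periodic orbits that can be deformed freely along an arc. The conserved quantities force the holonomy of the momentum connection around these orbits to be trivial. A hamiltonization also forces their multipliers to be reciprocal, and this gives \eqref{E:C3}.

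We treat $(a)$ and $(b)$ together. Let $N_0\subset N$ be the open set of points near which the conditions in question hold. Let $\mathcal B$ be the set of potentials with a nondegenerate local minimum outside $N_0$ at which the property in question holds. We must show that $\mathcal B$ is meagre.

\begin{lemma}\label{L:baire}
If $\mathcal B$ is not meagre, there are a nonempty open set $\U\subset C^\infty(N)$, a closed ball $O\subset N$, a compact neighbourhood $\W$ of the zero section in $E|_O$ and a constant $j$ such that, for every $U\in\U$:
\begin{enumerate}
\item[$(i)$] $U$ has exactly one critical point $x_U$ in $O$, and it is an interior nondegenerate minimum;
\item[$(ii)$] $X_U$ has first integrals $z=(z_1,\dots,z_{k+l})$ on $\W$ with $\|z\|_{C^3}\le j$ and $|dz_1\wedge\dots\wedge dz_{k+l}|\ge1/j$;
\item[$(iii)$] in case $(b)$, there is a $C^3$ function $f>0$ such that $X_U/f$ is hamiltonian for $C^2$ symplectic forms on the level sets of $z$.
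\end{enumerate}
The set $N_\U=\{x_U:U\in\U\}$ is open and is not contained in $N_0$.
\end{lemma}

\begin{proof}
Fix a countable atlas that trivializes $E$. For a closed rational ball $O$ in a chart and $j\in\mathbb N$, let $\W$ be the product of $O$ with the closed ball of radius $1/j$ in the fibre. Let $\mathcal B(O,j)$ consist of the potentials that have positive definite Hessian on $O$, have a critical point in $\operatorname{int}O\setminus N_0$, and admit integrals as in $(ii)$ with $\|z\|_{C^4}\le j$. In case $(b)$ we also require that \eqref{E:ham} hold on $\W$ for a bracket with Darboux coordinates $(y,z)$, where $y,F,f$ have $C^4$ norm at most $j$, and $f$ and $|\det D(y,z)|$ are at least $1/j$.

These countably many sets cover $\mathcal B$, so the closure of one of them has nonempty interior. By the Arzel\`a--Ascoli theorem, every potential in this closure satisfies $(ii)$ and $(iii)$. Choose $U_1\in\mathcal B(O,j)$ in the interior of the closure, and let $\U$ be a small neighbourhood of $U_1$. Then $(i)$ holds and $x_{U_1}\notin N_0$. Adding a small linear function, cut off outside $O$, moves $x_U$ to any nearby point. Hence $N_\U$ is open.
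\end{proof}

From now on we fix such a set $\U$. Let $x_0\in N_\U$. For every $U\in\U$ with $x_U=x_0$ we have $\ker dz(o)=\im L$, by a dimension count. So in adapted coordinates there is a constant $C$, independent of this $U$, such that
\begin{equation}\label{E:unif}
|\xi_w|+|\xi_s|\le C\,|dz(o)\xi|,\qquad |dz(p)-dz(o)|\le C|p|
\end{equation}
for all vectors $\xi$ and all $p$ in a fixed neighbourhood of $o$.

\begin{lemma}\label{L:ac}
The tensors $\fa$ and $\fc$ vanish on $N_\U$.
\end{lemma}

\begin{proof}
Let $U\in\U$ and $x_0=x_U$. Linear combinations of the $z_i$ give first integrals with Taylor expansion $s+z^{(2)}+\cdots$, where $z^{(2)}$ is quadratic. The quadratic terms of their derivative along $X_U$ give
$$
\fa(v,v)+\fb(v)s+\fc(s,s)+L(z^{(2)})=0,
$$
with coefficients evaluated at $x_0$. Average this over the solution of \eqref{E:lin} with $q=A\cos(\omega_1t)e_1$, $w=0$ and $s$ constant. We get $\frac12A^2\omega_1^2\fa(e_1,e_1)+\fc(s,s)=0$ for all $A$ and $s$. Thus $\fc=0$ and $\fa(e_1,e_1)=0$ at $x_0$. A small change of the Hessian of $U$ replaces $e_1$ by any nearby unit vector, so $\fa=0$ at $x_0$.
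\end{proof}

If $n=1$, this already gives (C1)--(C3) on $N_\U$. In the next three subsections we assume $n\ge2$.

\subsection{Periodic orbits near a minimum}

A closed curve $c:\R/\tau\mathbb Z\to\R^n$ is called {\it neat} (cf.\ \cite{AB}) if $\dot c$ never vanishes and $c(t)\ne c(0)$ for $t\ne0$. Along such a curve, a force applied near $t=0$ comes from a potential as soon as it does no total work.

\begin{lemma}\label{L:force}
Let $c$ be neat and $r\in\mathbb N$. Given a neighbourhood of $c(0)$, there are an open interval $I\ni0$ and a constant $C$ with the following property. If $\tilde c$ is sufficiently $C^\infty$-close to $c$ and $\alpha$ is a covector field along $\tilde c$, supported in $I$, with $\int\alpha(\dot{\tilde c})\,dt=0$, then there is a function $W$, supported in that neighbourhood, such that
$$
dW(\tilde c(t))=\alpha(t)\ \mbox{ for all }t,\qquad\|W\|_{C^r}\le C\|\alpha\|_{C^r}.
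$$
\end{lemma}

\begin{proof}
We may suppose $\dot c_1(0)\ne0$. The map $(t,\xi)\mapsto\tilde c(t)+(0,\xi_2,\dots,\xi_n)$ gives coordinates on a tube of fixed small size. By neatness, the tube meets $\tilde c$ only in the arc $\xi=0$. With a cut-off $\chi$ equal to $1$ near $0$, take
$$
W=\chi(\xi)\Big(\int_{\inf I}^t\alpha(\dot{\tilde c})\,dt+\sum_{i\ge2}\alpha_i(t)\xi_i\Big).\qedhere
$$
\end{proof}

Fix $U\in\U$ and adapted coordinates at $x_0=x_U$. There is $r\ge2$ such that all $C^r$-small perturbations of $U$ supported in a fixed compact neighbourhood of $x_0$ belong to $\U$. Keeping $r$ and $x_0$, we change the Hessian slightly so that
\begin{equation}\label{E:nonres}
\omega\in\mathbb Q^n,\qquad m\cdot\omega\neq0\ \mbox{ for all }m\in\mathbb Z^n\mbox{ with }0<\textstyle\sum|m_j|\le r+3 .
\end{equation}
Let $\tau$ be the least common period of \eqref{E:lin}. Consider the solution
$$
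\gamma_j(t)=A_j\cos(\omega_jt+\alpha_j),\qquad A_j\ne0,
$$
where $\alpha_1,\dots,\alpha_n,\pi$ are rationally independent. The equality $\gamma_j(t)=\gamma_j(0)$ means that $\omega_jt$ or $\omega_jt+2\alpha_j$ lies in $2\pi\mathbb Z$. The second possibility for one index excludes both possibilities for any other index. Similarly, two components of $\dot\gamma$ never vanish together. So $\gamma$ is neat and $\gamma(0)\ne0$. By choosing the $A_j$, we can make $\dot\gamma(0)$ any vector with nonzero entries.

By Lemma~\ref{L:ac}, the set $s=0$ is invariant near $o$. On it we use the {\it rescaled variables} $(q,w,v)/\e$, without changing time. The rescaled equations are smooth in $\e$ and reduce to \eqref{E:lin} at $\e=0$. A compactly supported potential $W(q)$ in the rescaled variables corresponds to $W_\e=\e^2W(q/\e)\chi(w/\e)$ in the original ones, and
\begin{equation}\label{E:scale}
\|W_\e\|_{C^r}\le C\e^{2-r}\|W\|_{C^r}.
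\end{equation}

\begin{lemma}\label{L:almost}
There is a smooth family of potentials $U_\e\in\U$, with $U_0=U$ and $x_{U_\e}=x_0$, and a smooth family of solutions $p_\e(t)$ of their rescaled equations, with $p_0=(\gamma,0,\dot\gamma)$, such that
$$
p_\e(t+\tau)-p_\e(t)=O(\e^{r+2})
$$
on compact time intervals, together with all derivatives in $t$.
\end{lemma}

\begin{proof}
Add $\frac12\sum\lambda_jq_j^2$ to $U$ near $x_0$, with a fixed cut-off. The frequencies become $\omega_j(\lambda)=(\omega_j^2+\lambda_j)^{1/2}$. In the variables $\zeta_j=q_j-iv_j/\omega_j(\lambda)$ the linear part is $\dot\zeta_j=i\omega_j(\lambda)\zeta_j$, $\dot w=0$, and the reversing involution is $(\zeta,w)\mapsto(\bar\zeta,w)$.

Put the equations in Poincar\'e--Dulac normal form up to degree $r+2$. At each degree the homological equation has a unique solution without resonant terms. By uniqueness, the change of variables commutes with the involution, and it is smooth in $\lambda$. By \eqref{E:nonres}, the truncated normal form is
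$$
\dot\zeta_j=i\zeta_j\,\nu_j(|\zeta_1|^2,\dots,|\zeta_n|^2,w;\lambda),\qquad \dot w=b(|\zeta_1|^2,\dots,|\zeta_n|^2,w;\lambda).
$$
Reversibility makes $\nu_j$ real and $b=0$. Since $\nu(0;\lambda)=\omega(\lambda)$, the implicit function theorem gives $\lambda(\e)$ with $\lambda(0)=0$ and $\nu(\e^2A_1^2,\dots,\e^2A_n^2,0;\lambda(\e))=\omega$. For this value, the truncated solution starting at $\zeta_j=\e A_je^{i\alpha_j}$, $w=0$ is $\tau$-periodic. After rescaling, the omitted terms are $O(\e^{r+2})$. By Gronwall's inequality, the true solution with the same initial point has the stated property.
\end{proof}

\begin{lemma}\label{L:C1}
The distribution $\Delta$ is integrable on $N_\U$.
\end{lemma}

\begin{proof}
Let $a'(y)$ be the derivative of $a$ at $0$ in the direction $(y,0)$. The Frobenius tensor of $\Delta$ at $x_0$ is $\mathcal F(y,u)=a'(y)u-a'(u)y$.

Apply Lemma~\ref{L:force} to $\gamma$, and let $y(t)\in\R^n$ be supported in $I$. With $\omega^2=\operatorname{diag}(\omega_j^2)$,
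$$
(\ddot y+\omega^2y)\cdot\dot\gamma=\tfrac d{dt}(\dot y\cdot\dot\gamma+\omega^2y\cdot\gamma).
$$
So there is $W$, vanishing near $0$, with $dW(\gamma(t))=-(\ddot y+\omega^2y)$. Consider the rescaled solution for the potential $U_\e+\delta W_\e$ that equals $p_\e$ at time $-\tau/2$. Let $m(\e,\delta)$ be its displacement between the times $-\tau/2$ and $\tau/2$.

The function $m$ is smooth and $m(\e,0)=O(\e^{r+2})$. At $\e=0$, the first variation of the solution in $\delta$ is $(y,0,\dot y)$, so $\partial_\delta m(0,0)=0$. Hence
$$
m(\e,\delta)=\e\delta\,m_1+O(\e^{r+2}+\e^2|\delta|+\delta^2)
$$
for a constant vector $m_1$. Along these solutions $w=O(\e)$ and $\dot w=\e\,a'(q)\dot q+O(\e^2)$. The $w$-component of $m_1$ is therefore
\begin{equation}\label{E:m1}
\int\big(a'(y)\dot\gamma+a'(\gamma)\dot y\big)\,dt=\int\mathcal F(y,\dot\gamma)\,dt .
\end{equation}

Take $\delta=\e^r$. By \eqref{E:scale} the potential lies in $\U$ for small $\e$, and $m=\e^{r+1}(m_1+O(\e))$. The integrals $z$ of this potential take equal values at the two ends of the orbit segment. In the original variables both ends are within $O(\e)$ of $o$. The second estimate in \eqref{E:unif} gives $dz(o)m_1=O(\e)$, and the first then shows that \eqref{E:m1} is zero. Since $y$ is arbitrary, $\mathcal F(\cdot,\dot\gamma(0))=0$. Varying $\dot\gamma(0)$ gives $\mathcal F=0$.
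\end{proof}

We now work in the leaf $\mathcal L$ of $\Delta$ through $x_0$. Let $\W_0\subset\W$ be a small open neighbourhood of $o$, lying over $N_\U$. By \eqref{E:unif} we may assume that $dz$ is injective on the $s$-directions throughout $\W_0$, for all $U\in\U$ with $x_U=x_0$.

A neat curve $c$ in $\mathcal L$ with $c(0)\ne x_0$ is {\it $\mu$-admissible} if $(c,\dot c,\mu)$ is a periodic orbit of $X_U$, contained in $\W_0$, for some $U\in\U$ with $x_U=x_0$. Values $\mu\ne0$ will be used only after (C2) has been established, and always in a frame of gauge momenta.

\begin{lemma}[Closing lemma]\label{L:closing}
However small $\W_0$ is, the following holds.
\begin{enumerate}
\item[$(i)$] There are $0$-admissible curves.
\item[$(ii)$] Every sufficiently small deformation, supported near $t=0$, of a $\mu$-admissible curve is $\mu$-admissible. In particular, $\dot c(0)$ can be varied in an open set while $c(0)$ stays fixed.
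\item[$(iii)$] If {\rm(C2)} holds on $N_\U$, there are $\mu$-admissible curves for all small $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a closed curve $\tilde c$, close to a neat one, solves \eqref{E:leaf} outside a compact subset of $I$. Let $\alpha$ be the $g$-dual of the left side of \eqref{E:leaf} minus the right side. Then $\alpha(\dot{\tilde c})$ is the derivative of $\frac12|\dot{\tilde c}|^2+U_\mu(\tilde c)$, so its integral is zero. By Lemma~\ref{L:force}, $\tilde c$ is a solution for a potential $U-W$, where $W$ is controlled by $\alpha$ and is extended off $\mathcal L$ by a cut-off. This proves $(ii)$.

An almost periodic solution $c$ is made into such a closed curve by setting
$$
\tilde c(t)=\beta(t)c(t)+(1-\beta(t))c(t+\tau),\qquad -\tau/2\le t\le\tau/2,
$$
where $\beta$ rises from $0$ to $1$ inside $I$. For $(i)$, apply this to the rescaled solution given by Lemma~\ref{L:almost} on the leaf $\mathcal L$. Then $\tilde c\to\gamma$ as $\e\to0$, and $\|\alpha\|_{C^r}=O(\e^{r+2})$. By \eqref{E:scale}, $\|W_\e\|_{C^r}=O(\e^4)$, so $U_\e-W_\e\in\U$. The resulting periodic orbit lies within $O(\e)$ of $o$.

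For $(iii)$, start with a $0$-admissible curve and apply the same construction to the solution of \eqref{E:leaf} with the same initial data and momentum $\mu$. In this case $\alpha\to0$ in $C^\infty$ as $\mu\to0$.
\end{proof}

Since $\W_0$ is arbitrarily small, a tensor that vanishes at $c(0)$ for every $0$-admissible curve $c$ also vanishes at $x_0$. We will use this in the following form.

\begin{lemma}\label{L:flat}
If a linear connection on $\mathcal L$ has trivial holonomy around every $0$-admissible curve, then its curvature vanishes at $x_0$.
\end{lemma}

\begin{proof}
Up to an invertible factor, the variation of the holonomy under a deformation $y(t)$ of $c$ is the integral of the curvature on $(y,\dot c)$, conjugated by parallel transport. By Lemma~\ref{L:closing}$(ii)$ it vanishes for all $y$ supported near $0$. So the curvature at $c(0)$ vanishes on $(\cdot,\dot c(0))$, and this holds for an open set of vectors $\dot c(0)$.
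\end{proof}

\subsection{The linearized return map}

Let $c$ be $\mu$-admissible, with energy $h$, and write $\Omega=\Omega_\mu$. On the energy level we have $|v|=e^\psi$, where $\psi=\frac12\log(2h-2U_\mu)$. In terms of the unit tangent $u$, equation \eqref{E:leaf} reads
$$
\nabla_uu=Y(x,u):=T(u,u)+e^{-\psi}({\bf i}_u\Omega)^\sharp+\grad\psi-d\psi(u)u .
$$
In this subsection $t$ denotes arclength, and a prime denotes the covariant derivative in the normal bundle of $c$.

Write a variation field through unit speed solutions as $J=y+\sigma u$ with $y\perp u$. Unit speed gives $\sigma'=\langle y,Y\rangle$ and $\nabla_uJ=y'+\sigma Y$. We substitute this in
$$
\nabla_u^2J+R(J,u)u=\nabla_JY+\partial_uY(\nabla_uJ),
$$
where $R$ is the curvature of $g$ and $\nabla_JY$ is computed with $u$ parallel. In the normal component the terms containing $\sigma$ cancel, and we obtain
\begin{equation}\label{E:var}
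y''-\Gamma y'+Ky=0,
\end{equation}
\begin{equation}\label{E:GK}
\begin{split}
\langle\Gamma y,\tilde y\rangle&=2\langle T(u,y),\tilde y\rangle+e^{-\psi}\Omega(y,\tilde y)-d\psi(u)\langle y,\tilde y\rangle,\\
\langle Ky,\tilde y\rangle&=\langle R(y,u)u,\tilde y\rangle+\langle y,Y\rangle\langle\tilde y,Y\rangle-\langle\nabla_yY,\tilde y\rangle .
\end{split}
\end{equation}
The monodromy $\Phi$ of \eqref{E:var} is the linearized Poincar\'e map of \eqref{E:leaf} on the energy level.

In the tube coordinates of Lemma~\ref{L:force}, add to $U$ the product of $\chi(\xi)$ with a $t$-dependent quadratic form in $\xi$. This keeps $c$ and $\Gamma$, and replaces $K$ by $K+P$. Every symmetric $P(t)$ supported in a small interval $I\ni0$ arises in this way, and the potential stays in $\U$ if $P$ is small. Let $\Phi(P)$ be the resulting monodromy.

\begin{lemma}\label{L:kicks}
\begin{enumerate}
\item[$(i)$] There are arbitrarily small $P$ such that $1$ is not an eigenvalue of $\Phi(P)$.
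\item[$(ii)$] If $n\ge3$ and $\tr\Phi(P)=\tr\Phi(P)^{-1}$ for all small $P$, then near $t=0$
\begin{equation}\label{E:sa}
\Gamma=\varkappa\,\mathrm{Id}+\Gamma_a,\qquad K-K^{\mathsf T}+\Gamma_a'-\varkappa\,\Gamma_a=0,
\end{equation}
with $\varkappa(t)$ scalar and $\Gamma_a(t)$ skew-symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a parallel orthonormal frame of the normal bundle over $I$, and regard $\Phi$ as acting on the space $\mathcal S$ of solutions of \eqref{E:var} on $I$. Let $\mathcal S_t$ be the subspace of solutions vanishing at $t$. Let $\mathsf G(\cdot,t')$ be the matrix solution with value $0$ and derivative $\mathrm{Id}$ at $t'$. After shrinking $I$, the matrix $\mathsf G(t,t')$ is invertible and $\mathcal S=\mathcal S_t\oplus\mathcal S_{t'}$ whenever $t\ne t'$.

For $t\in I$ and $\xi\in\R^{n-1}$, put $\mathsf a=\mathsf G(\cdot,t)\xi\in\mathcal S_t$ and $\mathsf b(y)=\xi\cdot y(t)$, so that $\mathsf b(\mathsf a)=0$. When $P$ concentrates to $-\lambda\,\xi\xi^{\mathsf T}\delta_t$, the derivative $y'$ jumps by $\lambda\,\mathsf b(y)\xi$ at $t$. Hence, for $t_1<\dots<t_p$, the maps
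\begin{equation}\label{E:kicks}
\Phi\,(1+\lambda_p\mathsf a_p\otimes\mathsf b_p)\cdots(1+\lambda_1\mathsf a_1\otimes\mathsf b_1)
\end{equation}
are limits of maps $\Phi(P)$ with $P$ smooth. Note also that $\Phi(\lambda P)$ and its inverse are entire functions of $\lambda$.

$(i)$ By analyticity it suffices to find one smooth $P$, of any size. Choose $P$ that maximizes the rank of $\Phi(P)-1$, and absorb it into $K$. Suppose that $\Phi$ fixes a vector $y\ne0$, and hence a covector $\alpha\neq0$. The zeros of $y$ are isolated, and $\alpha$ vanishes on at most one $\mathcal S_t$. So we can choose $t$ and $\xi$ with $\mathsf b(y)\ne0$ and $\alpha(\mathsf a)\ne0$. Then $\Phi\mathsf a\notin\im(\Phi-1)$, and $\mathsf b$ does not vanish on $\ker(\Phi-1)$. Therefore $\Phi-1+\Phi\mathsf a\otimes\mathsf b$ has larger rank than $\Phi-1$. The same is true for a smooth approximation, which is a contradiction.

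$(ii)$ By analyticity the trace identity holds for all smooth $P$, and so for the maps \eqref{E:kicks}. Take $p=3$ and write $G_{ij}=\mathsf b_i(\mathsf a_j)=\xi_i^{\mathsf T}\mathsf G(t_i,t_j)\xi_j$. The inverse of $1+\lambda\mathsf a\otimes\mathsf b$ is $1-\lambda\mathsf a\otimes\mathsf b$. Comparing the coefficients of $\lambda_1\lambda_3$ and of $\lambda_1\lambda_2\lambda_3$, we find
$$
G_{31}\,\mathsf b_1(\Phi\mathsf a_3)=G_{13}\,\mathsf b_3(\Phi^{-1}\mathsf a_1),\qquad
G_{32}G_{21}\,\mathsf b_1(\Phi\mathsf a_3)=-G_{12}G_{23}\,\mathsf b_3(\Phi^{-1}\mathsf a_1).
$$
The polynomial $\mathsf b_1(\Phi\mathsf a_3)$ in $(\xi_1,\xi_3)$ is zero only if $\Phi\mathcal S_{t_3}=\mathcal S_{t_1}$. For each $t_3$ this happens for at most one $t_1$. Eliminating $\mathsf b_3(\Phi^{-1}\mathsf a_1)$ and using continuity, we get
$$
G_{13}G_{32}G_{21}=-G_{31}G_{23}G_{12}\qquad\mbox{for all }t_1<t_2<t_3 .
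$$
Each $G_{ij}$ is a bilinear form of rank $n-1\ge2$, hence an irreducible polynomial. Unique factorization gives $G_{ij}=-\rho(t_i,t_j)G_{ji}$ for $i<j$, where $\rho$ is a smooth nowhere vanishing function with $\rho(t_1,t_2)\rho(t_2,t_3)=\rho(t_1,t_3)$. Fix $t_3>0$ and set $\varrho(t)=1/\rho(t,t_3)$. Then
$$
\varrho(t)\,\mathsf G(t,t')^{\mathsf T}=-\varrho(t')\,\mathsf G(t',t)\qquad(t<t'<t_3).
$$

Let $\mathsf L$ be the operator in \eqref{E:var}, and let $\mathsf L^*y=y''+(\Gamma^{\mathsf T}y)'+K^{\mathsf T}y$ be its adjoint. As a function of $t'$, the matrix $\mathsf G(t,t')^{\mathsf T}$ is annihilated by $\mathsf L^*$. Hence $\mathsf L^*(\varrho y)=0$ near $0$ for all $y\in\mathcal S_t$ with $t<0$, and these subspaces span $\mathcal S$. The operators $\mathsf L^*\circ\varrho$ and $\varrho\,\mathsf L$ thus have the same leading coefficient and the same kernel, so they coincide. This means
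$$
2\varrho'+\varrho\,\Gamma^{\mathsf T}=-\varrho\,\Gamma,\qquad \varrho''+(\varrho\,\Gamma^{\mathsf T})'+\varrho K^{\mathsf T}=\varrho K,
$$
which is \eqref{E:sa} with $\varkappa=-\varrho'/\varrho$.
\end{proof}

\subsection{Recovering the gauge momenta and the conformal factor}

\begin{proposition}\label{P:step1}
Conditions {\rm(C1)} and {\rm(C2)} hold on $N_\U$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:ac}, \ref{L:C1} and~\ref{L:flat}, it remains to show that the momentum connection has trivial holonomy around each $0$-admissible curve $c$. By Lemma~\ref{L:kicks}$(i)$ we can choose the potential $U\in\U$ so that $\Phi-1$ is invertible.

Let $M$ be the derivative of the period map of $X_U$ on $E|_{\mathcal L}$ at a point of the orbit. It preserves the subspace $Z=\ker ds$. Since $\fa=0$, it acts on the quotient by $Z$ as the holonomy in question. The covectors $dz_i$ and $dH_U$ are $M$-invariant and annihilate $X_U$.

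On $(Z\cap\ker dH_U)/\R X_U$ the map $M$ acts as $\Phi$, which fixes no nonzero covector. Hence there are constants $C_i$ such that $dz_i-C_i\,dH_U$ vanishes on $Z$. Since $\partial_sH_U=0$ at $s=0$, this covector equals $\partial_sz_i\cdot ds$. So the holonomy fixes all the covectors $\partial_sz_i$. They span a space of dimension $l$ by the choice of $\W_0$, and the holonomy is trivial.
\end{proof}

\begin{proposition}\label{P:step2}
In case $(b)$, condition {\rm(C3)} holds on $N_\U$.
\end{proposition}

\begin{proof}
Let $c$ be $\mu$-admissible, and consider the linearized Poincar\'e map of its orbit in $E$. The functions $w,s,H_U$ are first integrals, independent along the orbit. So its eigenvalues are those of $\Phi$ together with copies of $1$. On the other hand, the $z_i$ are independent first integrals, and a time change does not affect the Poincar\'e map. By Lemma~\ref{L:baire}$(iii)$, the same eigenvalues are, up to copies of $1$, those of a linear symplectic map. Therefore
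\begin{equation}\label{E:recip}
\det\Phi(P)=1,\qquad\tr\Phi(P)=\tr\Phi(P)^{-1}\qquad\mbox{for all small }P .
\end{equation}

By \eqref{E:polar} and \eqref{E:GK}, $\tr\Gamma=-(n-1)(\theta+d\psi)(u)$. Liouville's formula and \eqref{E:recip} give $\oint_c\theta=0$. Lemma~\ref{L:flat}, applied to the connection $d+\theta$ on the trivial line bundle, shows that $d\theta=0$ on $N_\U$. This finishes the proof when $n=2$.

Let $n\ge3$, so that \eqref{E:sa} holds. Put $T_0(v,v)=T(v,v)-|v|^2\theta^\sharp+\theta(v)v$. Then $\sum_jT_0(e_j,e_j)=0$ and $T_0(v,v)\perp v$. By \eqref{E:polar}, the first identity in \eqref{E:sa} says that the quadratic form $\langle T_0(y,y),u\rangle$ on $u^\perp$ is a multiple of $|y|^2$. Its trace is zero, so it vanishes. At the point $c(0)$ this holds for an open set of unit vectors $u$, by Lemma~\ref{L:closing}$(ii)$, and hence for all of them by analyticity in $u$. Thus $T_0(y,y)$ is both parallel and orthogonal to $y$. So $T_0$ vanishes at $c(0)$, and therefore on $N_\U$.

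We have proved the first two identities in \eqref{E:C3}. Near $x_0$ we can now pass to equation \eqref{E:tilde}, which has the same orbits and Poincar\'e maps for every potential. We apply Lemma~\ref{L:kicks}$(ii)$ to it; that is, we use \eqref{E:GK} with the metric $\tilde g$, with $T=0$ and with $\Omega=e^\varphi\Omega_\mu$. Then $\varkappa=-d\psi(u)$ and $\langle\Gamma_ay,\tilde y\rangle=e^{-\psi}\Omega(y,\tilde y)$.

Let $y,\tilde y$ be parallel in the normal bundle, so that $\nabla_uy=-\langle y,Y\rangle u$ with $\langle y,Y\rangle=e^{-\psi}\Omega(u,y)+d\psi(y)$, and likewise for $\tilde y$. Setting $\beta=d\psi(y)\Omega(u,\tilde y)-d\psi(\tilde y)\Omega(u,y)$, we compute
\begin{align*}
e^\psi\langle(K-K^{\mathsf T})y,\tilde y\rangle&=-(\nabla_y\Omega)(u,\tilde y)+(\nabla_{\tilde y}\Omega)(u,y)+\beta,\\
e^\psi\langle(\Gamma_a'-\varkappa\Gamma_a)y,\tilde y\rangle&=(\nabla_u\Omega)(y,\tilde y)-\beta .
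\end{align*}
The sum is $d\Omega(u,y,\tilde y)$, and it vanishes by \eqref{E:sa}. Varying $u$ as before, we get $d(e^\varphi\Omega_\mu)=0$ at $c(0)$. By Lemma~\ref{L:closing}$(iii)$, $\mu$ may be a small nonzero multiple of any basis vector. Letting $\W_0$ shrink, we conclude that $d(e^\varphi\Omega^i)=0$ at $x_0$ for each $i$. This is the last identity in \eqref{E:C3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If (C1) and (C2) hold near $x_0$, then $w$ and $s$ form a full set of conserved quantities. If (C3) also holds, Proposition~\ref{P:suff} gives a hamiltonization.

Conversely, suppose that $\mathcal B$ is not meagre in case $(a)$ or in case $(b)$, and take $\U$ from Lemma~\ref{L:baire}. Lemma~\ref{L:ac} for $n=1$, and Propositions~\ref{P:step1} and~\ref{P:step2} for $n\geq2$, show that the corresponding conditions hold on the open set $N_\U$. Hence $N_\U\subset N_0$, contrary to Lemma~\ref{L:baire}. So both sets $\mathcal B$ are meagre. We take for $\mathcal R$ the set of Morse functions that belong to neither.
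\end{proof}

\begin{corollary}\label{C:analytic}
Suppose that $(Q,\kappa,D,G)$ is real analytic, $D$ is bracket generating, and $N$ is connected and simply connected. Then exactly one of the following holds.
\begin{enumerate}
\item[$(i)$] The dimension assumption is satisfied, there are $l$ independent global invariant horizontal gauge momenta, and a dynamical gauge transformation makes the reduced bracket conformally Poisson, of rank $2n$, on all of $E$. The system is then hamiltonizable for every potential.
\item[$(ii)$] For a residual set of potentials, $X_U$ is not hamiltonizable at any local minimum.
\end{enumerate}
\end{corollary}

\begin{proof}
If (C1)--(C3) hold on no nonempty open set, Theorem~\ref{T:main} gives $(ii)$. Otherwise $D+V$ is integrable on an open set, so $k=0$. By analyticity, $\fa$, $\fc$ and the curvature of the momentum connection vanish everywhere. Simple connectivity gives a global frame as in (C2). The identities \eqref{E:C3} then hold on $N$, and $\theta$ is exact. So the construction in Proposition~\ref{P:suff} is global.
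\end{proof}

\begin{remark}
Outside the cases of Proposition~\ref{P:rank}, the theorem says nothing about brackets whose rank drops at the equilibrium, such as those containing the Lie--Poisson bracket of a nonabelian Lie algebra. We leave that case open. Nor does the theorem decide the question for one prescribed potential when (C1)--(C3) fail.
\end{remark}

\section{Examples}\label{S:examples}

\subsection{Systems without symmetry}

Let $G$ be trivial, so that $l=0$ and $\Delta=D$. Suppose that $D$ is not integrable on any open set. Then (C1) fails everywhere. For a generic potential, no regular Poisson bracket and time change near a stable equilibrium make the equations hamiltonian with respect to the energy. If there are at most two constraints, as for a body rolling without sliding, Proposition~\ref{P:rank}$(iii)$ excludes singular brackets as well. This is considerably stronger than the failure of the Jacobi identity for the nonholonomic bracket.

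\subsection{A twisted Poisson system that is not hamiltonizable}

Consider a particle in Euclidean $\R^3$ with the constraint $\dot z=xy\,\dot y$, and let $G=\R$ act by translations in $z$. This is a Chaplygin system, so its reduced bracket is twisted Poisson \cite{BY}. We have $g=dx^2+(1+x^2y^2)dy^2$ and $\ddot x=-\partial_xU$. Comparison with the geodesic equation shows that the $x$-component of $T(v,v)$ is $-xy^2\dot y^2$. Hence
$$
\theta=-\frac{xy^2}{1+x^2y^2}\,dx ,
$$
and $d\theta\ne0$ wherever $xy\ne0$. For a generic potential $U(x,y)$, therefore, no Poisson bracket, hamiltonian and time change describe the reduced motion near any local minimum.

\subsection{Exceptional potentials}\label{S:exceptional}

The residual set in Theorem~\ref{T:main} cannot be replaced by the set of all Morse functions. Consider a particle in Euclidean $\R^3$ with the constraint $\dot x=-\sin(x^2)\,\dot y_1+\cos(x^2)\,\dot y_2$, and let $G=\R^2$ act by translations in $(y_1,y_2)$. With $s=\cos(x^2)\,\dot y_1+\sin(x^2)\,\dot y_2$, the energy is $H_U=v^2+\frac12s^2+U$ and
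$$
\dot x=v,\qquad\dot v=-xvs-\tfrac12U'(x),\qquad\dot s=2xv^2 .
$$
So (C2) fails on every open set.

Take any potential $U=u(x^2)$ with $u'(0)>0$. In the variables $(\xi,v,s)$, with $\xi=x^2$, the equations are given by $x$ times the vector field
$$
Y=2v\,\partial_\xi-(u'(\xi)+vs)\,\partial_v+2v^2\partial_s ,
$$
which is transverse to $v=0$ at the origin. Let $z$ be the local first integral of $Y$ that equals $s$ on $v=0$. At the origin $dz=ds$ and $dH_U=u'(0)\,d\xi$. So $dH_U\wedge dz$ is a nowhere vanishing multiple of ${\bf i}_Y(d\xi\wedge dv\wedge ds)$, and this last form pulls back to $2\,{\bf i}_{X_U}(dx\wedge dv\wedge ds)$. Hence $X_U$ is hamiltonizable at the origin, with hamiltonian $H_U$ and the rank two bracket
$$
\{F_1,F_2\}\,dx\wedge dv\wedge ds=\pm\,dF_1\wedge dF_2\wedge dz .
$$

\subsection{The homogeneous ball on an arbitrary surface}

Let a homogeneous ball of mass $m$, radius $R$ and moment of inertia $I$ roll without sliding, so that its centre moves on a surface $\Sigma$ with unit normal $\nu$. Take $G=SO(3)$, acting by changes of the body frame. Then $N=\Sigma$, $n=2$, $l=1$ and $k=0$. The angular velocity is $\pm\,\nu\times v/R+(s/I)\,\nu$. The torque about the centre is orthogonal to $\nu$, so
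$$
\dot s=\pm\frac IR\,\langle\nu\times v,d\nu(v)\rangle .
$$
Thus $\fb=0$ and $\fc=0$, and $\fa$ vanishes exactly at the umbilic points. On a plane or a sphere, the equation for $s=0$ is Newton's equation on $\Sigma$ with mass $m+I/R^2$. In that case $T=0$ and (C3) holds. Theorem~\ref{T:main} and Proposition~\ref{P:rank}$(iii)$ give the following.

\begin{corollary}
For a generic potential on $\Sigma$, some Poisson bracket and time change make the $SO(3)$-reduced equations hamiltonian, with respect to the energy, near the equilibrium at a local minimum $x_0$ if and only if $\Sigma$ is a piece of a plane or a sphere near $x_0$.
\end{corollary}

In particular, on a non-spherical convex surface of revolution, the hamiltonization obtained in \cite{BY} with the group $S^1\times SO(3)$ has no counterpart when a generic small force breaks the axial symmetry.

\end{document}
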